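\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sq}[2]{\foreach \x/\y in {#2} {\draw[fill=#1] (\x,\y) rectangle ++(1,1);}}

\title{A Short Proof of Optimal In-Place Compaction\\ of Sliding Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sliding cube model, a robot made of grid cubes changes shape one cube at a time while it stays connected.
Kostitsyna, Ophelders, Parada, Peters, Sonke, and Speckmann proved that every such robot can be compacted in-place with a number of moves linear in the sum of its coordinates, and that this bound is asymptotically optimal.
We give a short, self-contained proof of their theorem.
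It uses three operations and one extremal argument, which shows that one of them is always available.
The proof is the same in every dimension $d\ge 3$, and bounds the number of moves by $18d$ times the sum of coordinates.
\end{abstract}

\section{Introduction}

A modular robot is built from many identical units that can move over one another, so that the robot as a whole can take on new shapes.
The basic algorithmic questions are which shapes can be reached and how many moves this takes.
We consider the \emph{sliding cube model} of Fitch, Butler, and Rus~\cite{FBR}.
Its units are cubes of the integer grid.
One cube moves at a time, either along two other cubes or around one, and the remaining cubes must be face-connected while it does so.

In the plane, Dumitrescu and Pach~\cite{DP} showed that $O(n^2)$ moves suffice to turn any shape with $n$ squares into any other.
Moreno and Sacrist\'an~\cite{MS} achieved this in-place, and Akitaya et al.~\cite{squares} gave a bound in terms of the perimeter of the bounding box.
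In three dimensions it can happen that no cube on the outer boundary is able to move~\cite{hiding}.
Abel et al.~\cite{AAKKS} nevertheless obtained the bound $O(n^2)$.
Independently, Kostitsyna et al.~\cite{KOPPSS} proved the theorem that we revisit here: in three or more dimensions, any configuration can be compacted in-place with a number of moves linear in the sum of its coordinates.

We know of two proofs of this bound.
The original one, in its arXiv version, has nine types of operations.
It shows that one of them applies by decomposing the configuration into pillars and into low and high components, and it treats the bottom layer in a second pass.
Akitaya, Korman, and Stock~\cite{AKS} instead lower the configuration slice by slice, in three dimensions.
They gather six helper cubes with a subroutine from~\cite{AAKKS}, move the cubes left behind with a separate procedure, and also end with a planar pass.
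They allow a constant number of cubes outside the bounding box.

\paragraph*{Results.}
We prove the theorem of Kostitsyna et al.\ from first principles.
In every dimension $d\geq 3$, we compact a configuration using at most $18d$ times as many moves as the sum of its coordinates, with at most one cube outside the bounding box at any time (Theorem~\ref{thm:main}).

The main new ingredient is a rule for choosing where to work (Lemma~\ref{lem:select}).
We fix a spanning tree of the grid, rooted at the origin, and take the farthest cube of a certain local type.
Either this cube is free to leave, or all that hangs from it is a single path of the tree, which we call a \emph{rope}.
In the first case we move the cube itself.
In the second case the tip of the rope is the only helper that we need.
There is no decomposition of the configuration, no gathering of helpers, and no separate planar phase.

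\paragraph*{Additional related work.}
We use no earlier result, but we do use earlier ideas.
From~\cite{KOPPSS} we take the plan of repeatedly paying for moves with a potential, the extra reward for a cube that reaches height one or zero, the passage underneath the bounding box, and the lower-bound example.
Our rope shove is a variant of their pillar shove, carried out with a single helper.
Greedy moves towards the origin, combined with detours along the outside of the box, appear in~\cite{squares} and again in~\cite{AKS}.
Choosing a farthest vertex to preserve connectivity is a standard device, which also occurs in~\cite{KOPPSS}.
Helper modules have been studied for pivoting robots as well~\cite{musketeers}.
For sliding cubes that move in parallel, see~\cite{parallel}.

\section{Preliminaries}

Fix $d\ge 3$.
A \emph{cell} is a point of $\Z^d$, and two cells are \emph{adjacent} if their distance is one.
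The \emph{directions} are the unit vectors $\pm e_1,\dots,\pm e_d$.
A \emph{configuration} $\C$ is a finite set of at least two cells that is connected under adjacency.
Its elements are \emph{cubes}, and all other cells are \emph{empty}.
A cube $c$ is \emph{non-cut} if $\C\setminus\{c\}$ is connected.

Let $c$ be a non-cut cube, and let $s$ and $t$ be perpendicular directions such that $c+s$ is a cube and $c+t$ is empty.
Then $c$ can \emph{step} in direction $t$ along $c+s$.
If $c+s+t$ is a cube, the step is a \emph{slide} to $c+t$.
Otherwise it is a \emph{convex transition} to $c+s+t$.
These are the \emph{moves} of the model, and they are reversible.
When one cube makes several moves in a row, we need to check only once that it is non-cut.

The input is a configuration in $\N^d$, where $\N=\{0,1,\dots\}$.
We write $\|c\|=c_1+\dots+c_d$ and $\|\C\|=\sum_{c\in\C}\|c\|$.
Let $B$ be the smallest box that contains the origin and the input; if the input is translated to touch all coordinate hyperplanes, this is its bounding box.
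A sequence of moves is \emph{in-place} if at most one cube is outside $B$ at any time.
By connectivity, such a cube shares a face with $B$.
A cube $c$ is \emph{finished} if every cell $x$ with $0\le x\le c$ (in each coordinate) is a cube.
The finished cubes, if there are any, form a connected set containing the origin.
The goal of compaction is a \emph{finished} configuration, one in which every cube is finished.

The \emph{level} of a cell $c\in\N^d\setminus\{0\}$ is the largest $i$ with $c_i>0$.
If $c$ has level $i$, then each of its neighbors in $\N^d$ is of one of three kinds:
\begin{itemize}[nosep]
\item its \emph{parent} $\pi(c)=c-e_i$;
\item a \emph{child} $c+e_j$ with $j\ge i$, whose parent is $c$;
\item a \emph{side} $c\pm e_j$ with $j<i$, which has level $i$ and has $c$ as a side.
\end{itemize}
The origin has only children.
For $d=3$, following parents leads straight down to the plane $z=0$, then to the $x$-axis, and then to the origin.

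A cube is \emph{flanked} if one of its sides is a cube.
A cube $c$ is \emph{open} if at least one of $c-e_1,\dots,c-e_d$ is empty; this cell may lie outside $\N^d$.
Finally, a cube $v$ \emph{carries a rope} if $\C\setminus\{v\}$ has exactly two components and one of them, the \emph{rope}, has the form $\{\pi(v),\pi^2(v),\dots,\pi^\ell(v)\}$.

\section{Algorithm}

For a cell $c\in\N^d$ let $S_a(c)=c_a+\dots+c_d$, so that $S_1(c)=\|c\|$.
The \emph{potential} of $c$ is
\[
  \Pi_c=\sum_{a=1}^{d}\Bigl(S_a(c)+\|c\|\cdot\min\{S_a(c),2\}\Bigr)\ \le\ 3d\,\|c\|,
\]
and $\Pi_\C=\sum_{c\in\C}\Pi_c$.
An \emph{$i$-descent} replaces $c$ by a cell of $\N^d$ of the form $c-e_i$, or $c-e_i\pm e_j$ with $j<i$.
This lowers $S_i$ by one and raises no $S_a$.
Therefore:
\begin{equation}\label{eq:descent}
  \text{an $i$-descent of $c$ lowers the potential by at least }
  \begin{cases}
    1+\|c\| & \text{if } S_i(c)\le 2,\\
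    1       & \text{otherwise.}
  \end{cases}
\end{equation}

From now on, $\C\subseteq B$ denotes the current configuration.
A nonempty sequence of moves from $\C$ to $\C'\subseteq B$ is \emph{safe} if it is in-place and has at most $6(\Pi_\C-\Pi_{\C'})$ moves.
We describe three safe operations, and then show that one of them applies whenever $\C$ is unfinished.
In each operation, cubes travel one after another between cells of $B$, so all three are in-place.

\paragraph*{Moving a single cube.}
Let $v$ be an unfinished non-cut cube of level $i$.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item
If $v-e_i$ is empty and a side $v+s$ is a cube, then $v$ steps in direction $-e_i$ along $v+s$.
If $v-e_i$ is a cube and some $v-e_j$ is an empty cell of $B$, then $j<i$, and $v$ steps in direction $-e_j$ along $v-e_i$.
In both cases the move is a descent and ends in $B$.

\item
Suppose that $v_j=0$ for some $j$, and that all cells $v-e_a$ that lie in $B$ are cubes.
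Among the empty cells $x$ with $0\le x\le v$, take one nearest to $v$, and let $v=u_0,u_1,\dots,u_h=x$ be a shortest path in the grid.
Then $h\ge2$ and $u_1,\dots,u_{h-1}$ are cubes.
The cells $u_0-e_j,\dots,u_h-e_j$ lie outside $B$ and are empty.
So $v$ can make a convex transition to $u_1-e_j$, slide to $u_{h-1}-e_j$, and make a convex transition to $x$.
These $h$ moves have the effect of $h$ descents.
\end{enumerate}

\begin{lemma}\label{lem:single}
Let $v$ be an unfinished, open, non-cut cube that is flanked or whose parent is a cube.
Then $\C$ admits a safe sequence.
\end{lemma}
\begin{proof}
If (a) does not apply to $v$, then its parent is a cube, and so is every other cell $v-e_a$ in $B$.
Since $v$ is open, some $v-e_j$ lies outside $B$.
Hence $v_j=0$ and (b) applies.
Both operations are safe by~\eqref{eq:descent}.
\end{proof}

\paragraph*{Rope shoves.}
Let $v$ be an open, flanked cube of level $i$ that carries a rope.
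Write $p_q=\pi^q(v)$, so that $p_0=v$ and the rope is $\{p_1,\dots,p_\ell\}$.
We call $p_\ell$ the \emph{tip}, and denote the other component of $\C\setminus\{v\}$ by $K$.
No rope cube is adjacent to $K$, and $\|p_q\|=\|v\|-q$.
Thus
\begin{equation}\label{eq:bare}
  \text{for $q\ge1$, the only cubes adjacent to $p_q$ are $p_{q-1}$ and, if $q<\ell$, also $p_{q+1}$.}
\end{equation}
We think of $e_i$ as pointing up: the $i$-th coordinate is the \emph{height}, and directions perpendicular to $e_i$ are \emph{horizontal}.
Let $m=\min\{\ell,v_i\}$.
The cubes $p_0,\dots,p_m$ form a vertical \emph{column}.
If $m<\ell$, then $p_m,\dots,p_\ell$ have height zero.

We choose perpendicular horizontal directions $s$ and $t$ such that $v+s$ is a cube on a side of $v$, and $v+t$ is empty.
To do so, consider the cells $v-e_j$ with $j\ne i$.
One of them is empty, because $v$ is open and $v-e_i=p_1$.
If another one is a cube, then it is a side, and these two cells give $t$ and $s$.
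If all are empty, take any cube $v+s$ on a side of $v$ and any horizontal $t=-e_j$ perpendicular to $s$, which exists as $d\ge3$.
Note that $v+s\in K$.

Let $k=\max\{1,m-1\}$.
The cells $p_1+s,\dots,p_k+s$ lie below $v+s$ and in $B$.
They are empty: by~\eqref{eq:bare} the only possible exception is $p_1+s=p_2$, but $p_1+s$ is adjacent to $v+s\in K$ and $p_2$ is not.
Let $r$ be the largest index in $\{1,\dots,k\}$ for which $p_r+s$ is adjacent to $K$.

\begin{enumerate}[label=\textbf{(\alph*)},start=3]
\item
The \emph{rope shove} replaces the cubes $p_{r-1},\dots,p_{k-1}$ by $p_r+s,\dots,p_k+s$ (see Figure~\ref{fig:shove}).
Its effect is that of $k-r+1$ descents, each by the vector $s-e_i$.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.4]
  \foreach \off in {0,8,16,24} {
    \begin{scope}[shift={(\off,0)}]
      \draw[dashed] (-2.6,0) -- (3.4,0);
      \sq{black!55}{1/5,2/5}
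      \sq{white}{0/1,0/0,-1/0}
    \end{scope}}
  \sq{white}{0/5,0/4,0/3,0/2,-2/0}
  \node at (0.5,5.5) {\small $v$};
  \node at (-1.5,1.6) {\small $p_\ell$};
  \begin{scope}[shift={(8,0)}]
    \sq{white}{0/5,0/4,0/3,0/2}
    \sq{black!15}{1/4}
  \end{scope}
  \begin{scope}[shift={(16,0)}]
    \sq{white}{0/2}
    \sq{black!15}{1/4,1/3,1/2,1/1}
  \end{scope}
  \begin{scope}[shift={(24,0)}]
    \sq{black!15}{1/4,1/3,1/2,1/1,-2/0}
  \end{scope}
\end{tikzpicture}
\caption{A rope shove with $\ell=7$, $m=5$, $k=4$, and $r=1$, at the start and after each of its three phases.
Direction $s$ points right and $t$ points out of the page.
Dark cubes belong to $K$, and light gray cubes have moved.}
\label{fig:shove}
\end{figure}

\begin{lemma}\label{lem:shove}
If an open, flanked cube carries a rope, then the rope shove can be performed by a safe sequence.
\end{lemma}
\begin{proof}
If $\ell=1$, then $k=r=1$.
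We slide $p_1$ to $p_1+s$ and then slide $v$ down, using two moves for one descent.
So assume that $\ell\ge2$, and hence $k<\ell$.

\emph{Routes.}
Suppose that the tip has left its cell, and let $\sigma$ be a horizontal direction.
A cube that slides down the column through cells $p_q+\sigma$ can continue to the cell $p_\ell$, along what we call the \emph{$\sigma$-route}:
\begin{enumerate}[label=(\roman*)]
\item
If $m=\ell$, it slides down to $p_{\ell-1}+\sigma$ and enters $p_\ell$ by a convex transition.
\item
If $m<\ell$ and $p_m+\sigma\ne p_{m+1}$, it slides down to $p_m+\sigma$ and makes a convex transition to $p_m-e_i$.
It then slides underneath the rope to $p_{\ell-1}-e_i$ and enters $p_\ell$ by a convex transition.
\item
If $m<\ell$ and $p_m+\sigma=p_{m+1}$, it slides down to $p_{m-1}+\sigma=p_{m+1}+e_i$.
If $\ell=m+1$, one more slide takes it to $p_\ell$.
Otherwise it slides on top of the rope to $p_{\ell-1}+e_i$ and enters $p_\ell$ by a convex transition.
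\end{enumerate}
Apart from $p_\ell$, every cell that these moves need to be empty has negative height or is empty by~\eqref{eq:bare}.
From $p_q+\sigma$ onwards, the route has at most $\ell-q+1$ moves and is supported by cubes among $p_q,\dots,p_{\ell-1}$.

\emph{The moves.}
The shove has three phases.
\begin{enumerate}
\item The tip, which is non-cut, follows the $s$-route backwards to $p_r+s$.
\item For $q=r,\dots,k-1$, the cube $p_{q-1}$ makes a convex transition to $p_q+t$, a slide to $p_{q+1}+t$, and a convex transition to $p_{q+1}+s$.
\item The cube $p_{k-1}$ steps in direction $t$ along $p_k$, and then follows the $t$-route to $p_\ell$.
\end{enumerate}
We verify Phases 2 and 3.
When it is the turn of $p_{q-1}$, for $r\le q\le k$, the other cubes are those of $K$ and of the three paths
\[
  p_0,\dots,p_{r-2};\qquad p_r+s,\dots,p_q+s;\qquad p_q,\dots,p_{\ell-1}.
\]
The first path has no cubes or is adjacent to $v+s\in K$.
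The second is adjacent to $K$ by the choice of $r$, and the third is adjacent to the second.
So $p_{q-1}$ is non-cut.
The cell $p_{q-1}+t$ is empty, by the choice of $t$ if $q=1$ and by~\eqref{eq:bare} otherwise.

In Phase 2 we have $q+1\le k=m-1$, so $p_q+t$ and $p_{q+1}+t$ are empty by~\eqref{eq:bare}.
The last convex transition also needs the cell $p_{q+1}+s+t$.
This cell is not in $K$, by the maximality of $r$.
It is not in the rope, since it has positive height and is not in the column.

In Phase 3 the step ends in $p_k+t$, unless that cell is a cube.
In that case $k=m=1$ and $p_1+t=p_2$, and the step ends in $p_0+t$.
Either way it ends on the $t$-route.
The new cubes $p_r+s,\dots,p_k+s$ could obstruct this route only in case~(iii), and only if $p_m+s$ were a rope cube.
But then~\eqref{eq:bare} would give $p_m+s=p_{m+1}=p_m+t$, which is false.

\emph{The cost.}
Let $h=k-r+1$.
The three phases take at most
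\[
  (\ell-r+1)+3(h-1)+(\ell-k+3)\ =\ 4h+2(\ell-k)
\]
moves.
If $m=\ell$, then $\ell-k=1$.
So there are at most $6h$ moves, and the potential drops by at least $h$.
If $m<\ell$, then $S_i(p_{k-1})=m-k+1\le2$, and by~\eqref{eq:descent} the potential drops by at least $h+\|p_{k-1}\|$.
Since $\|p_{k-1}\|=\|p_\ell\|+\ell-k+1>\ell-k$, the sequence is safe in this case too.
\end{proof}

\paragraph*{Selecting a cube.}
It remains to find a cube to which Lemma~\ref{lem:single} or Lemma~\ref{lem:shove} applies.

\begin{lemma}\label{lem:select}
If $\C$ is unfinished, then it has an unfinished open cube $v$ such that
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $v$ is non-cut, and $v$ is flanked or its parent is a cube; or
\item $v$ is flanked and carries a rope.
\end{enumerate}
\end{lemma}
\begin{proof}
An unfinished cube whose only adjacent cube is its parent is open and satisfies (1).
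So we may assume that
\begin{equation}\label{eq:child}
  \text{every unfinished cube is flanked or has a child in $\C$.}
\end{equation}
Let $U$ be the set of cubes that are unfinished, flanked, and open.

We first show that $U$ is not empty.
Children of unfinished cubes are unfinished, so by~\eqref{eq:child} an unfinished cube of maximum norm is flanked.
Let $c$ be an unfinished flanked cube of minimum norm, and suppose that $c\notin U$.
Then $c$ is not open, so it has level $d$ and its sides $c-e_1,\dots,c-e_{d-1}$ are cubes.
These are flanked by $c$ and have smaller norm, so they are finished.
Hence every empty cell $x$ with $0\le x\le c$ differs from $c$ only in the last coordinate.
For the largest such $x$, the cube $x+e_d$ is unfinished, open, and flanked by $x+e_d-e_1$, so it is in $U$.

Now fix a root $\rho\in\C$, taking the origin if it is a cube.
Choose $v\in U$ farthest from $\rho$, where distance is measured along paths in $\C$.
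Let $L$ be any component of $\C\setminus\{v\}$ that does not contain $\rho$.
The cubes of $L$ are farther from $\rho$ than $v$, so none of them is in $U$.
They are also unfinished, because any finished cube is connected to $\rho$ through finished cubes, and $v$ is unfinished.
So no flanked cube of $L$ is open.

It follows that $L$ has no flanked cube at all.
Otherwise, let $c$ be one of minimum norm.
It is not open, so it has level $d\ge3$, and both $c-e_1$ and $c-e_2$ are cubes on its sides.
At least one of the two differs from $v$.
That one is a flanked cube of $L$ with smaller norm, a contradiction.

By~\eqref{eq:child}, every cube of $L$ thus has a child in $L\cup\{v\}$.
If we start anywhere in $L$ and keep passing to a child, we must arrive at $v$.
Therefore $L=\{\pi(v),\dots,\pi^\ell(v)\}$ for some $\ell\ge1$.
In particular $L$ contains $\pi(v)$, so there is at most one such component.
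The cube that flanks $v$ is itself flanked, so it lies in a component containing $\rho$.
If this is the only component of $\C\setminus\{v\}$, then (1) holds.
Otherwise (2) holds.
\end{proof}

\paragraph*{Running time.}
The algorithm repeats the following until the configuration is finished: select $v$ by Lemma~\ref{lem:select}, and apply Lemma~\ref{lem:single} or Lemma~\ref{lem:shove} to it.

\begin{theorem}\label{thm:main}
Let $d\ge3$.
Every configuration $\C\subseteq\N^d$ can be transformed in-place into a finished configuration with at most $18d\,\|\C\|$ moves.
For fixed $d$, there are arbitrarily large configurations that require $\Omega(\|\C\|)$ moves.
\end{theorem}
\begin{proof}
Each round is safe, so it is in-place, ends inside $B$, and lowers the potential, which is a nonnegative integer.
Hence the algorithm terminates, and in total it makes at most $6\,\Pi_\C\le18d\,\|\C\|$ moves.

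For the lower bound we follow~\cite{KOPPSS}.
Let $\C$ be the path of $n$ cubes that starts at the origin and proceeds in the directions $e_1,\dots,e_d$ cyclically, so that $\|\C\|=\binom n2$.
Consider the quantity $\sum_c\min_j c_j$, summed over all cubes.
A move changes it by at most one.
Initially it equals $\sum_{a=0}^{n-1}\lfloor a/d\rfloor\ge\|\C\|/d-n$.
A finished cube $c$ satisfies $(1+\min_j c_j)^d\le n$, so at the end it is at most $n^{1+1/d}$.
At least $\|\C\|/d-n-n^{1+1/d}=\Omega(\|\C\|)$ moves are therefore needed.
\end{proof}

\section{Conclusion}

Optimal in-place compaction rests on one structural fact: an unfinished configuration always has a cube that can descend by itself, or a rope that can be shoved.
The proof uses $d\ge3$ twice, for the two sides in Lemma~\ref{lem:select} and for the direction $t$ in the rope shove.
It covers flat inputs in $\Z^3$, but not the model in which squares can never leave the plane.
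We have counted only moves.
For fast computation of the moves, and for reconfiguration between two finished shapes in three dimensions, see~\cite{AKS}.

Our bound is amortized, since the tip of a rope travels on behalf of other cubes.
Kostitsyna et al.~\cite{KOPPSS} ask whether a comparable bound can be guaranteed for each cube individually.
Among our operations only the rope shove can move a cube to a cell of higher potential, so it is a natural place to start on that question.

\end{document}
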